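\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\trop}{\operatorname{Trop}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rec}{\operatorname{Rec}}

\begin{document}

\title{Positivity of tropical intersections in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

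\begin{abstract}
Let $\Gamma_1,\dots,\Gamma_k\subset\BR^m$ be translation-admissible tropical varieties of arbitrary dimensions. We prove that their stable intersection is non-empty if and only if $\sum_i\codim(\Gamma_i+V)\leq\codim V$ for every rational subspace $V$, and we compute the dimension of their Minkowski sum. He's criterion for the positivity of tropical multidegrees is a special case in which all factors but one are divisors. For that case we find the necessary and sufficient hypothesis. We also prove that Lorentzian fans are translation-admissible, which answers a question of Cid-Ruiz.
\end{abstract}

\maketitle

\section{Introduction}

Castillo, Cid-Ruiz, Li, Monta\~no and Zhang \cite{CCLMZ} showed that the dimensions of the projections of an irreducible multiprojective variety decide which of its multidegrees are positive. Hu and Xiao \cite{HX} proved a similar statement for nef classes on K\"ahler manifolds. In the tropical version, due to He \cite{He}, irreducibility is replaced by the following condition: a tropical variety $\Gamma\subset\BR^m$ is \textit{translation-admissible} if the Minkowski sum $\Gamma+V$ is pure-dimensional for every rational linear subspace $V$.

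Write $\BR^m=\BR^{m_1}\times\cdots\times\BR^{m_k}$, and let $\pi_I$ be the projection to the factors indexed by $I\subset[k]$. Choose a \textit{positive} tropical divisor $\Lambda_i$ in each $\BR^{m_i}$, that is, one whose intersection number with every tropical curve is positive. Let $0\leq n_i\leq m_i$ be integers with sum $\dim\Gamma$, and put $n_I=\sum_{i\in I}n_i$.

\begin{thm}[{\cite[Theorem 1.2]{He}}]\label{thm:He}
If $\Gamma$ is translation-admissible, then
\begin{equation}\label{eq:He}
\deg\Big(\Gamma\cdot\prod_{i\in[k]}\pi_i^{-1}(\Lambda_i)^{n_i}\Big)>0\quad\Longleftrightarrow\quad\dim\pi_I(\Gamma)\geq n_I\ \text{ for all }I\subset[k].
\end{equation}
\end{thm}

Recently, Cid-Ruiz \cite{CR} obtained \eqref{eq:He} under weaker assumptions attached to the given product decomposition, called projection-purity and facet-selectability, and verified them for augmented Bergman fans of polymatroids. Both results concern a single tropical variety cut by divisors. Our main theorem allows any number of factors of any codimensions, and needs no product decomposition.

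\begin{thm}\label{thm:main}
Let $\Gamma_1,\dots,\Gamma_k\subset\BR^m$ be translation-admissible tropical varieties, and let $V$ run over the rational linear subspaces of $\BR^m$.
\begin{enumerate}
\item The stable intersection $\Gamma_1\cdots\Gamma_k$ is non-empty if and only if
$$\sum_{i\in[k]}\codim(\Gamma_i+V)\leq\codim V\quad\text{for all }V.$$
\item We have
$$\dim(\Gamma_1+\cdots+\Gamma_k)=\min_V\Big\{\sum_{i\in[k]}\dim(\Gamma_i+V)-(k-1)\dim V\Big\}.$$
\end{enumerate}
\end{thm}

Thus a stable intersection is empty only when, in some quotient $\BR^m/V$, the images are too small to meet. Theorem~\ref{thm:main precise} weakens the hypothesis and identifies a subspace attaining the minimum. Every tropical divisor is translation-admissible, and Theorem~\ref{thm:He} follows as a special case (Remark~\ref{rem:divisors}).

For intersections with divisors we can say exactly which $\Gamma$ are allowed. Call $\Gamma$ \textit{submodular} if, for all rational subspaces $V,W$,
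$$\dim(\Gamma+(V\cap W))+\dim(\Gamma+V+W)\leq\dim(\Gamma+V)+\dim(\Gamma+W).$$

\begin{thm}\label{thm:divisors intro}
A tropical variety $\Gamma\subset\BR^m$ satisfies \eqref{eq:He} for all direct sum decompositions of $\BZ^m$, all $\Lambda_i$ and all $n_i$ if and only if it is submodular.
\end{thm}

See Theorem~\ref{thm:divisors}, which also treats divisors that are neither positive nor pulled back from a factor. Translation-admissible varieties are submodular, but submodularity of all factors is not enough in Theorem~\ref{thm:main}: Example~\ref{ex:quadric} gives two submodular surfaces in $\BR^4$ for which it fails. So the passage from divisors to higher codimension is not formal. Tropical irreducibility is not enough even for divisors, since Lee \cite[\S6]{Lee} found irreducible tropical varieties whose coordinate projections do not define a matroid.

Tropicalizations of irreducible varieties are translation-admissible \cite[Lemma 2.13]{He}. Our third result adds the Lorentzian fans of Ross \cite{Ross}, many of which are not realizable. It answers \cite[Question 1.3]{CR} affirmatively.

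\begin{thm}\label{thm:lorentzian}
Every Lorentzian tropical fan is translation-admissible. In particular, this holds for the Bergman fan of every loopless matroid and for the augmented Bergman fan of every polymatroid.
\end{thm}

Together with the description in \cite{CR} of the multidegrees of augmented Bergman fans, this shows that every polymatroid occurs as the support of the multidegrees of a translation-admissible variety. The introduction of \cite{He} asks how these polymatroids compare with the linear and algebraic ones.

The proof of Theorem~\ref{thm:main} uses only the linear spaces parallel to the facets. Translation-admissibility gives these spaces an augmentation property, and the central step (Proposition~\ref{prop:key}) is a min--max theorem for two families of subspaces with this property. It is modelled on the matroid union theorem of Edmonds and Nash-Williams (see \cite[Chapter 42]{Sch} and Remark~\ref{rem:matroids}). Ceria and Jurrius \cite{CJ} define a union of $q$-matroids through rank functions. The point here is that such a rank formula is attained by an actual sum of members of the families, which Example~\ref{ex:quadric} shows is false in general.

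As an application we obtain the corresponding statements for irreducible subvarieties of a torus, in any characteristic (Corollary~\ref{cor:algebraic}). Their models are the theorems of Barth and Debarre on complex abelian varieties (see \cite[\S3]{De}), whose tangent space arguments also apply to tori in characteristic zero. Debarre and Moonen \cite{DM} treat absolutely simple abelian varieties over any field. The minimum in Theorem~\ref{thm:main}(2), for two copies of the tropicalization of a complex variety, is the formula of Draisma, Rau and Yuen \cite{DRY} for the dimension of its amoeba. For Hadamard products of linear spaces see also \cite{ADT}.

One intermediate case is not settled here. We do not know whether Theorem~\ref{thm:main} remains true when one factor is only submodular and the others are translation-admissible of codimension at least two.

\subsection*{Roadmap}
Section~\ref{sec:prelim} recalls the intersection theory we need and introduces augmentable families. Section~\ref{sec:proof} proves Theorems~\ref{thm:main}, \ref{thm:divisors intro} and \ref{thm:lorentzian}, in this order, and ends with the algebraic application.

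\subsection*{Notation and Conventions}
\begin{conv}
A \textit{tropical variety} is a finite, pure-dimensional, rational polyhedral complex with positive balanced weights, taken up to refinement. It is non-empty unless it arises as an intersection product or a push-forward. We use the same letter for its support, and call its maximal faces \textit{facets}.
\end{conv}

\begin{conv}
Real vector spaces carry lattices. All \textit{subspaces} are rational linear subspaces, and all linear maps are rational.
\end{conv}

\begin{nota}
We write $[k]=\{1,\dots,k\}$. For a polyhedron $P$, the subspace spanned by the differences of points of $P$ is denoted by $\Lin(P)$. For a tropical variety $\Gamma$, we put $\CL(\Gamma)=\{\Lin(P)\mid P\text{ is a facet of }\Gamma\}$.
\end{nota}

\section{Preliminaries}\label{sec:prelim}

\subsection{Tropical intersection theory}
The stable intersection $\Gamma\cdot\Gamma'$ of two tropical varieties in $\BR^m$ is either empty or a tropical variety of codimension $\codim\Gamma+\codim\Gamma'$. Its support is the union of the sets $P\cap P'$, where $P,P'$ are facets with $\Lin(P)+\Lin(P')=\BR^m$; see \cite{JY} and \cite[\S3.6]{MS}.

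Bounded rational equivalence is compatible with stable intersection and preserves degrees of zero-dimensional cycles. A tropical variety is equivalent to each of its translates and to its recession fan $\rec(\Gamma)$ \cite[Propositions 3.2, 3.3 and Theorem 5.3]{AHR}. A non-empty tropical variety has positive intersection number with a subspace complementary to one of its facets, so it is not equivalent to zero. Hence the non-emptiness of a stable intersection is unchanged when a factor is translated or replaced by its recession fan.

Subspaces $L_1,\dots,L_k$ are called \textit{transverse} if $\codim\bigcap_iL_i=\sum_i\codim L_i$. The next lemma is the version of \cite[Lemma 2.9]{He} for several factors.

\begin{lem}\label{lem:facets}
The product $\Gamma_1\cdots\Gamma_k$ is non-empty if and only if there are transverse subspaces $L_i\in\CL(\Gamma_i)$, $i\in[k]$.
\end{lem}
\begin{proof}
By the description of the support and a dimension count, every member of $\CL(\Gamma\cdot\Gamma')$ is the intersection of a transverse pair from $\CL(\Gamma)\times\CL(\Gamma')$. Induction on $k$ gives the ``only if" part.

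Conversely, let $L_i=\Lin(P_i)$ be transverse. Translate each $\Gamma_i$ so that the origin lies in the relative interior of $P_i$. By induction on $j$, the product $\Gamma_1\cdots\Gamma_j$ has a facet which contains the origin and is parallel to $L_1\cap\cdots\cap L_j$. Indeed, the intersection of such a facet with $P_{j+1}$ lies in the next product, contains the origin and has the expected dimension.
\end{proof}

The \textit{lineality space} of $\Gamma$ is the intersection of the members of $\CL(\Gamma)$. It is the largest subspace $T$ with $\Gamma+T=\Gamma$ \cite[Lemma 2.12]{He}. A tropical divisor is positive exactly when its lineality space is zero \cite[Remark 2.10]{He}.

For Theorem~\ref{thm:lorentzian} we also need the product $\varphi\cdot\Gamma$ of a tropical fan with a piecewise linear function \cite{AR}. It is commutative in the functions and local on $\Gamma$, it satisfies the projection formula, and for convex $\varphi$ it agrees with the stable intersection with the tropical divisor of $\varphi$ \cite{Ka}. On a one-dimensional fan with primitive generators $u$ and weights $w_u$, its degree is $\sum_uw_u\varphi(u)$. A convex function gives non-negative weights. A function which is strictly convex on a fan structure of $\Gamma$ gives positive weights to all cones of codimension one.

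We use the following facts about Lorentzian fans. They are contained in \cite[Definition 3.1 and \S\S4--5]{Ross}; the second goes back to \cite{AHK}.

\begin{thm}\label{thm:Ross}
\leavevmode
\begin{enumerate}
\item Let $\Gamma$ be a Lorentzian tropical fan of dimension $n\geq2$, and let $\Sigma$ be any quasiprojective simplicial fan structure on $\Gamma$. If $\varphi_3,\dots,\varphi_n$ are convex piecewise linear functions on $\Sigma$, then the bilinear form
$$(\varphi,\psi)\mapsto\deg(\varphi\cdot\psi\cdot\varphi_3\cdots\varphi_n\cdot\Gamma)$$
on piecewise linear functions on $\Sigma$ has at most one positive eigenvalue.
\item The Bergman fan of a loopless matroid is Lorentzian.
\end{enumerate}
\end{thm}

In \cite{Ross} the functions in (1) are strictly convex, and the convex case follows by taking limits.

\subsection{Augmentable families of subspaces}
By a \textit{family} we mean a non-empty finite set $\CL$ of subspaces of equal dimension in a vector space $E$. For a subspace $V\subset E$ put
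$$f_\CL(V)=\max_{L\in\CL}\dim(L+V).$$
We say that $L$ is \textit{optimal for} $V$ if it attains this maximum. The function $f_\CL(V)$ is non-decreasing in $V$, while $f_\CL(V)-\dim V$ is non-increasing. For a tropical variety $\Gamma$ we have $f_{\CL(\Gamma)}(V)=\dim(\Gamma+V)$.

\begin{defn}
A family $\CL$ is \textit{augmentable} if for every $L\in\CL$ and every subspace $V$ there is an $L_1\in\CL$ which is optimal for $V$ and satisfies $L+V\subset L_1+V$.
\end{defn}

\begin{lem}\label{lem:admissible}
If $\Gamma$ is translation-admissible, then $\CL(\Gamma)$ is augmentable.
\end{lem}
\begin{proof}
Since $\Gamma+V$ is pure-dimensional, it is the union of the polyhedra $P_1+V$, where $P_1$ runs over the facets with $\Lin(P_1)$ optimal for $V$. For any facet $P$, one of these finitely many polyhedra contains a non-empty relatively open subset of $P+V$. Then $\Lin(P)+V\subset\Lin(P_1)+V$.
\end{proof}

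The \textit{join} $\CL_1\vee\cdots\vee\CL_k$ of families in $E$ is the family of those sums $L_1+\cdots+L_k$, with $L_i\in\CL_i$, which have the largest possible dimension.

\begin{lem}\label{lem:basic}
Let $\CL$ be an augmentable family in $E$, and let $f=f_\CL$.
\begin{enumerate}
\item For every subspace $W$, the family $\CL\vee\{W\}$ is augmentable, with function $V\mapsto f(V+W)$.
\item For all $V,W$ we have $f(V\cap W)+f(V+W)\leq f(V)+f(W)$.
\item If $\iota\colon E\to\widetilde E$ is injective, then $\iota(\CL)$ is augmentable. For $\widetilde V\subset\widetilde E$ and $V=\iota^{-1}(\widetilde V)$, we have $f_{\iota(\CL)}(\widetilde V)-\dim\widetilde V=f(V)-\dim V$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Given $L$ and $V$, choose $L_1$ optimal for $V+W$ with $L+V+W\subset L_1+V+W$. Then choose $L_2$ optimal for $W$ with $L_1+W\subset L_2+W$. The space $L_2+W$ belongs to $\CL\vee\{W\}$, and $L_2+W+V$ contains $L+W+V$ and has dimension $f(V+W)$.

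(2) The same argument shows that, for two nested subspaces, some member of $\CL$ is optimal for both. Let $L$ be optimal for $V\cap W$ and for $V+W$. Since $L+(V\cap W)\subset(L+V)\cap(L+W)$, we get
$$f(V\cap W)+f(V+W)\leq\dim(L+V)+\dim(L+W)\leq f(V)+f(W).$$

(3) The injection $E/V\to\widetilde E/\widetilde V$ takes $(L+V)/V$ onto $(\iota(L)+\widetilde V)/\widetilde V$.
\end{proof}

Part (2) is the argument of \cite[Proposition 3.4]{He}. With Lemma~\ref{lem:admissible}, it shows that translation-admissible varieties are submodular. Failure of submodularity can be detected in the following standard way.

\begin{lem}\label{lem:local}
Let $g$ be an integer-valued function on the subspaces of $E$ with $0\leq g(V')-g(V)\leq\dim V'-\dim V$ whenever $V\subset V'$. If $g$ is not submodular, then there are a subspace $V$ and distinct subspaces $V_1,V_2\supset V$ of dimension $\dim V+1$ such that
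$$g(V)=g(V_1)=g(V_2)=g(V_1+V_2)-1.$$
\end{lem}
\begin{proof}
Take two subspaces violating submodularity, and a basis of $E$ which contains bases of both. On spans of subsets of this basis, $g$ is a set function which is not submodular. Hence it violates submodularity on two sets obtained by adding one element to a common subset. This gives $V,V_1,V_2$ with $g(V_1)+g(V_2)<g(V)+g(V_1+V_2)$. Since $g(V_1+V_2)\leq g(V_1)+1$, we get $g(V_2)=g(V)$. Likewise $g(V_1)=g(V)$, and the last equality follows.
\end{proof}

\subsection{The tropicalization map}\label{ss:trop}
Let $T$ be an algebraic torus over an algebraically closed field $K$. Extending $K$ does not affect dimensions or irreducibility, so we may assume that $K$ has a non-trivial valuation. For an irreducible closed subvariety $X\subset T$, the tropical variety $\trop(X)$ has dimension $\dim X$ and is translation-admissible \cite[Lemma 2.13]{He}.

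Tropicalization commutes with products of varieties and with closures of images under homomorphisms of tori \cite[Corollary 3.2.13]{MS}. In particular, the closure of $X_1\cdots X_k=\{x_1\cdots x_k\mid x_i\in X_i\}$ has tropicalization $\sum_i\trop(X_i)$. The map $H\mapsto\trop(H)$ is a bijection from subtori to subspaces, and $\dim(XH)=\dim(\trop(X)+\trop(H))$.

\section{Proof of main results}\label{sec:proof}

We begin with two families. We repeatedly use the modular law: if $A\subset C$, then $(A+B)\cap C=A+(B\cap C)$.

\begin{prop}\label{prop:key}
Let $\CL,\CL'$ be augmentable families in $E$, with functions $f,f'$. Let $S$ be maximal under inclusion among the sums $L+L'$ with $L\in\CL$ and $L'\in\CL'$. Then there is a subspace $V$ such that
$$\dim S=f(V)+f'(V)-\dim V.$$
\end{prop}
\begin{proof}
Let $X,X'$ be subspaces of $S$. By a \textit{pair in} $(X,X')$ we mean a pair $(L,L')\in\CL\times\CL'$ with $L\subset X$, $L'\subset X'$ and $L+L'=S$. By the modular law, such a pair satisfies
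\begin{equation}\label{eq:pair}
L+(L'\cap X)=X,\qquad L'+(L\cap X')=X'.
\end{equation}
Call $(X,X')$ a \textit{frame} if there is at least one pair in it, and every pair in it satisfies
\begin{equation}\label{eq:frame}
f(L'\cap X)=\dim X,\qquad f'(L\cap X')=\dim X'.
\end{equation}

First, $(S,S)$ is a frame. Indeed, if $L+L'=S$, then there is an $L_1$ optimal for $L'$ with $S\subset L_1+L'$. By the maximality of $S$ this is an equality, so $f(L')=\dim S$. In the same way $f'(L)=\dim S$.

Now choose a frame $(X,X')$ with $\dim X+\dim X'$ minimal, and put $V=X\cap X'$. We claim that $f(V)=\dim X$. By symmetry we then also have $f'(V)=\dim X'$, and the proposition follows because $X+X'=S$.

Fix a pair $(L_0,L_0')$ in $(X,X')$. By \eqref{eq:frame}, we can choose a subspace $G$ which is maximal subject to
$$L_0'\cap X\subset G\subset V,\qquad f(G)=\dim X.$$
Put $Y=L_0'+G\subset X'$. Then $X\cap Y=G$ by the modular law. We will show that $(X,Y)$ is a frame. The minimality of $(X,X')$ then gives $Y=X'$, so $G=V$, which proves the claim.

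The pair $(L_0,L_0')$ lies in $(X,Y)$. Let $(L,L')$ be any pair in $(X,Y)$. It is also a pair in $(X,X')$, so $f(L'\cap X)=\dim X$. Put $W=L\cap Y$. It remains to show that $f'(W)=\dim Y$. Note that $W$ and $L'\cap X$ are contained in $X\cap Y=G$, and that $L'+W=Y$ by \eqref{eq:pair}. Choose $L_1'\in\CL'$ optimal for $W$ with
$$Y\subset L_1'+W.$$
We must show that this inclusion is an equality.

Since $W\subset L\cap X'$, the space $L_1'+(L\cap X')$ contains $L'+(L\cap X')=X'$. Its dimension is at most $f'(L\cap X')=\dim X'$, so it equals $X'$. Hence $L_1'\subset X'$ and $L+L_1'=L+X'=S$. Thus $(L,L_1')$ is a pair in $(X,X')$, and the space $B=L_1'\cap X$ satisfies
$$B\subset V,\qquad f(B)=\dim X.$$
From $W\subset G\subset L_1'+W$ we obtain $G=(L_1'\cap G)+W=(B\cap G)+W$. As $W\subset L$, it follows that
$$L+(B\cap G)=L+G\supset L+(L'\cap X)=X.$$
So $f(B\cap G)\geq\dim X$, and Lemma~\ref{lem:basic}(2) gives
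$$f(B+G)\leq f(B)+f(G)-f(B\cap G)\leq\dim X.$$
The maximality of $G$ now forces $B\subset G$. Finally, $Y\subset L_1'+W\subset S=X+Y$, so the modular law gives
$$L_1'+W=Y+\big((L_1'+W)\cap X\big)=Y+B+W=Y.$$
This proves that $(X,Y)$ is a frame.
\end{proof}

\begin{prop}\label{prop:join}
Let $\CL_1,\dots,\CL_k$ be augmentable families in $E$, with functions $f_i$. Let $d$ be the dimension of the members of their join, and put
$$\Phi(V)=\sum_{i\in[k]}f_i(V)-(k-1)\dim V.$$
\begin{enumerate}
\item Every sum $L_1+\cdots+L_k$ with $L_i\in\CL_i$ is contained in a member of the join, and the join is augmentable.
\item We have $d=\min_V\Phi(V)$. The minimum is attained at the intersection $V_0$ of all members of the join.
\end{enumerate}
\end{prop}
\begin{proof}
Counting dimensions in $E/V$ gives, for all $V$ and all $L_i\in\CL_i$,
\begin{equation}\label{eq:upper}
\dim(L_1+\cdots+L_k+V)\leq\Phi(V).
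\end{equation}

(1) The case $k=1$ is trivial. Let $k=2$. By Proposition~\ref{prop:key} and \eqref{eq:upper}, a sum which is maximal under inclusion has dimension $d$. This is the first assertion.

For the second, fix a subspace $W$ and any $L_1\in\CL_1$, $L_2\in\CL_2$. Enlarge $L_1+W$ to a member of the augmentable family $\CL_1\vee\{W\}$, and apply the first assertion to this family and $\CL_2$. We find that $L_1+L_2+W$ is contained in a space $L_1'+L_2'+W$ whose dimension does not depend on $L_1,L_2$. This dimension is therefore the largest possible. Enlarging $L_1'+L_2'$ to a member of $\CL_1\vee\CL_2$ shows that the join is augmentable.

For $k>2$, put $\CJ=\CL_1\vee\cdots\vee\CL_{k-1}$. By induction $\CJ$ is augmentable, and every sum of members of $\CL_1,\dots,\CL_{k-1}$ lies in a member of $\CJ$. So the full join equals $\CJ\vee\CL_k$, and the case of two families applies.

(2) We prove the formula for $d$ by induction on $k$. For $k=1$ take $V=0$. Observe that, once the formula is known for $k$ families, it has the following consequence:
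\begin{equation}\label{eq:relative}
\text{for every $W$ there is a $V\supset W$ with }\ \max\dim(L_1+\cdots+L_k+W)\geq\Phi(V).
\end{equation}
Indeed, the formula for the families $\CL_i\vee\{W\}$ gives a $V'$ such that the maximum is at least $\sum_if_i(V'+W)-(k-1)\dim V'$, and this is at least $\Phi(V'+W)$.

Let $k\geq2$, and let $\CJ$ be the join of the first $k-1$ families. Proposition~\ref{prop:key} gives a subspace $W$ with $d=f_\CJ(W)+f_k(W)-\dim W$. By (1), and by \eqref{eq:relative} for $k-1$ families, there is a $V\supset W$ with
$$f_\CJ(W)\geq\sum_{i<k}f_i(V)-(k-2)\dim V.$$
Also $f_k(W)-\dim W\geq f_k(V)-\dim V$. Adding these inequalities gives $d\geq\Phi(V)$, and \eqref{eq:upper} gives $d=\min\Phi$.

By (1), every space $L_1+\cdots+L_k+V_0$ has dimension at most $d$. So \eqref{eq:relative} gives a $V\supset V_0$ with $\Phi(V)\leq d$. By \eqref{eq:upper}, every member $S$ of the join satisfies $\dim(S+V)\leq d=\dim S$, that is, $V\subset S$. Hence $V=V_0$.
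\end{proof}

In view of Lemma~\ref{lem:admissible}, the following statement contains Theorem~\ref{thm:main}.

\begin{thm}\label{thm:main precise}
Let $\Gamma_1,\dots,\Gamma_k\subset\BR^m$ be tropical varieties such that each $\CL(\Gamma_i)$ is augmentable. Then both conclusions of Theorem~\ref{thm:main} hold. The minimum in the second is attained at the intersection of the members of $\CL(\Gamma_1)\vee\cdots\vee\CL(\Gamma_k)$.
\end{thm}

\begin{ex}\label{ex:quadric}
Augmentability cannot be weakened to submodularity. In $\BR^4=\BR^2\otimes\BR^2$, let
$$\Gamma=\bigcup_{a\in A}a\otimes\BR^2,\qquad\Gamma'=\bigcup_{b\in A}\BR^2\otimes b,\qquad A=\{e_1,e_2,e_1+e_2\},$$
with all weights equal to one. The planes $a\otimes\BR^2$ and $\BR^2\otimes b$ share a line, so $\Gamma\cdot\Gamma'$ is empty.

The three planes of $\Gamma$ are pairwise complementary, and a plane which meets all of them in lines has the form $\BR^2\otimes b$. Hence $\dim(\Gamma+V)=\min\{4,2+\dim V\}$, except that $\dim(\Gamma+V)=3$ when $V=\BR^2\otimes b$ for some $b\neq0$. In a violation of submodularity as in Lemma~\ref{lem:local}, $V$ would be a line contained in two distinct exceptional planes. No such line exists, so $\Gamma$ is submodular. By symmetry, so is $\Gamma'$.

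For $\dim V=0,1,2,3,4$, the number $\codim(\Gamma+V)+\codim(\Gamma'+V)$ is at most $4,2,2,0,0$ respectively. Thus all the inequalities in Theorem~\ref{thm:main}(1) hold, although the intersection is empty.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:main precise}]
Put $\CL_i=\CL(\Gamma_i)$ and $f_i(V)=\dim(\Gamma_i+V)$. The dimension of $\Gamma_1+\cdots+\Gamma_k$ is the dimension of the members of the join of the $\CL_i$. So the statements about the Minkowski sum are Proposition~\ref{prop:join}(2).

Suppose that $\Gamma_1\cdots\Gamma_k$ is non-empty, and choose transverse $L_i\in\CL_i$ by Lemma~\ref{lem:facets}. The annihilators $L_i^\perp$ are linearly independent, and hence so are the subspaces $(L_i+V)^\perp$ of $V^\perp$. Therefore
$$\sum_i\codim(\Gamma_i+V)\leq\sum_i\codim(L_i+V)\leq\codim V.$$

Conversely, assume the inequalities, which read
\begin{equation}\label{eq:assumption}
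\sum_if_i(V)-\dim V\geq(k-1)m\quad\text{for all }V.
\end{equation}
We may assume $k\geq2$. Let $\widetilde E$ be the quotient of $(\BR^m)^k$ by the diagonal, and let $\iota_i\colon\BR^m\to\widetilde E$ be the injection induced by the $i$-th factor. For any subspaces $V_i\subset\BR^m$, the kernel of $\bigoplus_iV_i\to\widetilde E$ is isomorphic to $\bigcap_iV_i$. Hence
\begin{equation}\label{eq:diagonal}
\dim\sum_i\iota_i(V_i)=\sum_i\dim V_i-\dim\bigcap_iV_i.
\end{equation}
In particular, subspaces $L_i$ are transverse if and only if $\sum_i\iota_i(L_i)=\widetilde E$.

The families $\iota_i(\CL_i)$ are augmentable by Lemma~\ref{lem:basic}(3). Let $\widetilde\Phi$ be the function attached to them in Proposition~\ref{prop:join}. Given $\widetilde V\subset\widetilde E$, put $V_i=\iota_i^{-1}(\widetilde V)$ and $V=\bigcap_iV_i$. By Lemma~\ref{lem:basic}(3), \eqref{eq:diagonal} and \eqref{eq:assumption},
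$$\widetilde\Phi(\widetilde V)=\dim\widetilde V+\sum_i\big(f_i(V_i)-\dim V_i\big)\geq\sum_if_i(V_i)-\dim V\geq\sum_if_i(V)-\dim V\geq\dim\widetilde E.$$
Proposition~\ref{prop:join}(2) now yields $L_i\in\CL_i$ with $\sum_i\iota_i(L_i)=\widetilde E$. These are transverse, and Lemma~\ref{lem:facets} completes the proof.
\end{proof}

\begin{rem}\label{rem:divisors}
Let $\Lambda$ be a tropical divisor with lineality space $T$. If $V\subset T$, then $\Lambda+V=\Lambda$. Otherwise $V$ contains a line all of whose translates have positive intersection number with $\Lambda$, and then $\Lambda+V=\BR^m$. So $\Lambda$ is translation-admissible.

Consider a translation-admissible $\Gamma$ and divisors $\Lambda_j$ with lineality spaces $T_j$. The inequalities of Theorem~\ref{thm:main}(1) become $\dim(\Gamma+V)-\dim V\geq\#\{j\mid V\subset T_j\}$. The left side is non-increasing in $V$, so it is enough to test intersections of the $T_j$. In the situation of Theorem~\ref{thm:He} these intersections are kernels of the projections $\pi_I$, and we recover that theorem.
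\end{rem}

\begin{rem}\label{rem:matroids}
For a matroid $M$ on $[m]$, let $\Gamma_M$ be the union of the coordinate subspaces $\BR^B$, where $B$ runs over the bases of $M$. Then $\Gamma_M$ is translation-admissible. To see this, fix $V$ and $B$, and let $N$ be the matroid of the images of the coordinate vectors in $\BR^m/V$. Let $I_1$ be a largest common independent set of $M$ and $N$, and let $I_2$ be an $N$-basis of $B$. The theorem of Kundu and Lawler \cite{KL} provides a common independent set which spans $I_1$ in $M$ and $I_2$ in $N$. Any basis $B_1$ of $M$ containing this set has $\BR^{B_1}$ optimal for $V$ and $\BR^B+V\subset\BR^{B_1}+V$.

For varieties of this form, the minimizer in Theorem~\ref{thm:main precise} is a coordinate subspace, and the formula for the Minkowski sum is the matroid union theorem.
\end{rem}

We turn to Theorem~\ref{thm:divisors intro}, which is part of the following statement.

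\begin{thm}\label{thm:divisors}
For a tropical variety $\Gamma\subset\BR^m$ of dimension $n$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is submodular.
\item For all tropical divisors $\Lambda_1,\dots,\Lambda_n\subset\BR^m$, with lineality spaces $T_j$, the product $\Gamma\cdot\Lambda_1\cdots\Lambda_n$ is non-empty if and only if
$$\dim(\Gamma+T_J)-\dim T_J\geq|J|\quad\text{for all non-empty }J\subset[n],\text{ where }T_J=\bigcap_{j\in J}T_j.$$
\item The equivalence \eqref{eq:He} holds for all direct sum decompositions of $\BZ^m$, all positive divisors on the factors, and all $n_i$.
\item The same holds for all decompositions with at most three factors.
\end{enumerate}
\end{thm}
\begin{proof}
For a subspace $U\subset(\BR^m)^*$ and $L\in\CL(\Gamma)$, let $r_L(U)$ be the dimension of the restriction of $U$ to $L$. Put
$$r(U)=\max_Lr_L(U)=\dim(\Gamma+U^\perp)-\dim U^\perp.$$
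Then $\Gamma$ is submodular if and only if $r$ is submodular.

(1)$\Rightarrow$(2). Let $A_j$ be a set containing one defining linear form for each hyperplane in $\CL(\Lambda_j)$. Then $A_j$ spans $T_j^\perp$. By Lemma~\ref{lem:facets}, the product is non-empty if and only if there are $u_j\in A_j$ with $r(\langle u_1,\dots,u_n\rangle)=n$. Since $r$ is submodular, $A\mapsto r(\langle A\rangle)$ is the rank function of a matroid on the disjoint union of the $A_j$. Rado's theorem (see \cite[Chapter 41]{Sch}) says that the $A_j$ have an independent transversal if and only if $\bigcup_{j\in J}A_j$ has rank at least $|J|$ for all $J$. This rank is $r(T_J^\perp)$.

(2)$\Rightarrow$(3) holds because the pullback of a positive divisor under $\pi_i$ has lineality space $\ker\pi_i$. The implication (3)$\Rightarrow$(4) is trivial.

(4)$\Rightarrow$(1). Suppose that $r$ is not submodular. By Lemma~\ref{lem:local}, there are a subspace $U_1$ and forms $x,y$, independent modulo $U_1$, such that
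$$r(U_1)=r(U_1+\BR x)=r(U_1+\BR y)=s,\qquad r(U')=s+1,\quad\text{where }U'=U_1+\BR x+\BR y.$$
If $r_L(U_1)=s$, then the restrictions of $x$ and $y$ to $L$ lie in that of $U_1$. Thus
\begin{equation}\label{eq:no facet}
\text{no $L\in\CL(\Gamma)$ has both }r_L(U_1)\geq s\text{ and }r_L(U')\geq s+1.
\end{equation}
Choose $L_0$ with $r_{L_0}(U')=s+1$. Then $r_{L_0}(U_1)=s-1$, so $s\geq1$. Moreover $e:=m-\dim U'\geq n-s-1\geq0$.

Choose a complement $U_2$ of $U_1$ in $U'$, and a complement $U_3$ of $U'$, such that $U_1\oplus U_2\oplus U_3$ comes from a decomposition of the dual lattice. We have $r_{L_0}(U_2)=2$. The possible choices of $U_3$ are Zariski dense in the Grassmannian of $e$-dimensional subspaces. We may therefore assume that
$$r(Y+U_3)=\min\{n,r(Y)+e\}\quad\text{for }Y\in\{0,U_1,U_2,U'\}.$$
Take the dual decomposition of $\BZ^m$, omitting the third factor if $e=0$, and let $(n_1,n_2,n_3)=(s,1,n-s-1)$. Then $\dim\pi_I(\Gamma)=r(\sum_{i\in I}U_i)$. This is at least $n_I$ for $I\subset\{1,2\}$, and hence for all $I$ by the choice of $U_3$.

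By (4), the corresponding multidegree is positive. Lemma~\ref{lem:facets} then gives $n_i$ forms from each $U_i$ which together are independent on some $L\in\CL(\Gamma)$. This contradicts \eqref{eq:no facet}.
\end{proof}

Next we show that the Hodge index property in Theorem~\ref{thm:Ross} excludes projections which are not pure.

\begin{proof}[Proof of Theorem~\ref{thm:lorentzian}]
Let $\Gamma\subset\BR^m$ be a Lorentzian fan of dimension $n$, and let $\pi\colon\BR^m\to\BR^m/V$ be a quotient map. We must show that $\pi(\Gamma)$ is pure-dimensional. Choose a projective simplicial fan $\Delta$ in $\BR^m/V$ having a subfan with support $\pi(\Gamma)$. Suppose that this subfan has a maximal cone $\tau$ of dimension $t<\dim\pi(\Gamma)$. Then $1\leq t\leq n-1$, and the relative interior $\tau^\circ$ is open in $\pi(\Gamma)$.

Replace $\Delta$ by its stellar subdivision at a ray $\rho$ which meets $\tau^\circ$. It remains projective and simplicial. Let $x$ be an integral piecewise linear function on $\Delta$ which is positive on $\rho\setminus\{0\}$ and zero on the other rays. Then $x\geq0$, and $x$ vanishes on $\pi(\Gamma)\setminus\tau^\circ$. Let $h$ be an integral strictly convex function on $\Delta$.

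Choose a simplicial fan structure $\Sigma$ on $\Gamma$ which is a subfan of a projective fan, and such that $\pi$ maps cones into cones of $\Delta$. Let $a$ be an integral strictly convex function on $\Sigma$. For $j\leq n$, put
$$Z_j=\pi_*(a^{n-j}\cdot\Gamma).$$
The cycle $a^{n-j}\cdot\Gamma$ has positive weight on every $j$-dimensional cone of $\Sigma$. So $Z_j$ has positive weights, and its support is the union of the images of those $j$-dimensional cones on which $\pi$ is injective. We need three intersection numbers.

\begin{enumerate}[(i)]
\item We have $x\cdot Z_{t+1}=0$. Indeed, a cone of dimension $t+1$ contained in $\pi(\Gamma)$ cannot meet $\tau^\circ$, so $x$ vanishes on $Z_{t+1}$.

\item We have $\deg(h^{t+1}\cdot Z_{t+1})>0$. Some facet of $\Sigma$ has image of dimension at least $t+1$, so it has a face of dimension $t+1$ on which $\pi$ is injective. Hence $Z_{t+1}$ is non-empty. The divisor of $h$ is supported on all walls of $\Delta$, and their defining forms span the dual space. So $t+1$ of these forms are independent on a facet of $Z_{t+1}$, and Lemma~\ref{lem:facets} applies.

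\item We have $\deg(x\cdot h^{t-1}\cdot Z_t)>0$. By Carath\'eodory's theorem, every point of $\pi(\Gamma)$ lies in the image of a cone of $\Sigma$ on which $\pi$ is injective. For a general point of $\tau^\circ$, that cone has dimension $t$. Thus, near $\tau^\circ$, the fan $Z_t$ is $\tau$ with a positive weight, which is constant by balancing. Since $h$ is strictly convex on the subdivision of $\tau$, the curve $h^{t-1}\cdot Z_t$ has positive weight on $\rho$. Its other weights are non-negative and $x\geq0$, which gives the claim.
\end{enumerate}

Write $\bar x=x\circ\pi$ and $\bar h=h\circ\pi$. The function $\bar h$ is convex on $\Sigma$, so by Theorem~\ref{thm:Ross} the form
$$Q(\varphi,\psi)=\deg(\varphi\cdot\psi\cdot\bar h^{t-1}\cdot a^{n-t-1}\cdot\Gamma)$$
has at most one positive eigenvalue. By the projection formula, (i)--(iii) give
$$Q(\bar x,\bar x)=Q(\bar x,\bar h)=0,\qquad Q(\bar h,\bar h)>0,\qquad Q(\bar x,a)>0.$$
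Subtract a multiple of $\bar h$ from $a$ to obtain a function $b$ orthogonal to $\bar h$. Then $Q(\bar x,b)>0$. For large $\lambda$, the function $b+\lambda\bar x$ has positive square and is orthogonal to $\bar h$. So $Q$ is positive definite on a plane, a contradiction.

This proves the first assertion, and Theorem~\ref{thm:Ross}(2) gives the statement about Bergman fans. The augmented Bergman fan of a polymatroid has the same support as that of a matroid, its multisymmetric lift \cite{EL}. The latter support is that of the Bergman fan of a loopless matroid, the free coextension of the lift \cite{EHL}. Translation-admissibility depends only on the support, so the last assertion follows.
\end{proof}

\begin{rem}
For $\dim V\leq j\leq m$, Lemma~\ref{lem:facets} shows that $\dim(\Gamma+V)\geq j$ if and only if $\Gamma\cdot V'$ is non-empty for some subspace $V'\supset V$ of dimension $\dim V+m-j$. Hence $\Gamma$ and $\rec(\Gamma)$ define the same function $V\mapsto\dim(\Gamma+V)$. Replacing one summand at a time, we see that the dimension of a Minkowski sum is also unchanged by passing to recession fans.

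So Theorem~\ref{thm:main} holds whenever each factor, or its recession fan, is translation-admissible. In particular, it applies to the tropical linear spaces of all loopless valuated matroids, since their recession fans are Bergman fans.
\end{rem}

We finish with the application to subvarieties of a torus.

\begin{cor}\label{cor:algebraic}
Let $X_1,\dots,X_k$ be irreducible closed subvarieties of a torus $T$ over an algebraically closed field of any characteristic.
\begin{enumerate}
\item General translates $t_1X_1,\dots,t_kX_k$ have a common point if and only if $\sum_i\codim(X_iH)\leq\codim H$ for every subtorus $H\subset T$.
\item Let $Z$ be the closure of $X_1\cdots X_k$, and let $H$ be the largest subtorus with $ZH=Z$. Then
$$\dim Z=\sum_{i\in[k]}\dim(X_iH)-(k-1)\dim H.$$
\end{enumerate}
\end{cor}
\begin{proof}
Put $\Gamma_i=\trop(X_i)\subset\BR^m$. We use the facts recalled in \S\ref{ss:trop}.

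(1) General translates meet if and only if $X_1\times\cdots\times X_k$ dominates the quotient of $T^k$ by the diagonal. This happens exactly when the image of $\Gamma_1\times\cdots\times\Gamma_k$ in $(\BR^m)^k/\BR^m$ has full dimension. By \eqref{eq:diagonal} and Lemma~\ref{lem:facets}, that is equivalent to the non-emptiness of $\Gamma_1\cdots\Gamma_k$. Now apply Theorem~\ref{thm:main}(1).

(2) Since $Z$ is irreducible, a subtorus $H'$ stabilizes $Z$ if and only if $\dim(ZH')=\dim Z$. This means that adding $\trop(H')$ does not increase the dimension of $\sum_i\Gamma_i$. By Proposition~\ref{prop:join}(1), this holds exactly when $\trop(H')$ is contained in every member of the join of the $\CL(\Gamma_i)$. So $\trop(H)$ is the minimizer in Theorem~\ref{thm:main precise}, and the formula follows.
\end{proof}

\end{document}
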